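\documentclass[11pt]{article}

\usepackage[margin=0.9in]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cR}{\mathcal R}

\title{Tight Incentive Bounds for Dominant Resource Fair Allocation\\ under Dynamic Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shared computer systems divide several resources among users whose needs change over time. Dynamic Dominant Resource Fairness (Dynamic DRF) does this by keeping cumulative allocations as max-min fair as possible, at the cost of making some misreports profitable. Fikioris, Agarwal, and Tardos showed that if every user needs every resource, then the worst-case factor gained by misreporting lies between $(1+\rho)/2$ and $1+\rho$, where $\rho$ is the largest disparity between two users' weighted needs for a resource.

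Our main result is that this factor is exactly $\rho$ for all $\rho\ge 9/2$, and for all $\rho\ge4$ if the mechanism gives no per-epoch guarantee. For every $\rho$ we prove an upper bound of $\rho+1/(1+\rho)$, which is within an additive $1/3$ of optimal, and we show that the factor exceeds $\rho$ when $\rho<2$. We also remove the assumption that every user needs every resource. For $n\ge3$ equally weighted users and no per-epoch guarantee, the factor is then exactly $n$, already with three resources. It remains linear in $n$ with two resources and fixed needs in $\{0,1\}$.
\end{abstract}

\section{Introduction}

A cluster scheduler has to divide processors, memory, and bandwidth among users who need them in different proportions. The standard policy for this task is \emph{dominant resource fairness} (DRF)~\cite{GZH11}, which applies max-min fairness to the amount each user receives of the resource she needs most. In a single round of allocation, no user can benefit from lying to DRF. When demands vary, however, running DRF afresh in every epoch gives no credit to users who consumed little in the past.

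Fikioris, Agarwal, and Tardos~\cite{FAT24} address this with \emph{Dynamic DRF}, which applies the same fairness criterion to cumulative allocations. This mechanism can be manipulated: a user may decline resources now in order to have priority later. The extent of the problem is measured by the \emph{incentive compatibility ratio}, the largest factor by which a user can increase her utility by misreporting.

The main theorem of~\cite{FAT24} assumes that every user needs a positive amount of every resource. It bounds the ratio of user $i$ by $1+\rho_i$, where $\rho_i$ is the largest factor by which her weighted need for a resource exceeds that of another user. The mechanism is therefore $(1+\rho)$-incentive compatible for $\rho=\max_i\rho_i$. This leaves two questions. First, the example that matches $1+\rho_i$ lets $\rho$ tend to infinity while $\rho_i$ stays fixed. For a given $\rho$, the lower bound obtained there is only $(1+\rho)/2$. Second, for users who need only some of the $m$ resources, \cite{FAT24} gives a lower bound of $\Omega(m)$ and no upper bound.

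\medskip
\noindent\textbf{Our Contribution.}
We address both questions. Users may have arbitrary weights $w_i$, with sum $W$, and the mechanism may guarantee each user a fraction $\alpha\in[0,1]$ of her fair share in every epoch.
\begin{itemize}
\item In Section~\ref{sec:general} we improve the bound $1+\rho_i$ to
\[
1+\rho_i\cdot\frac{\rho}{1+\rho}
\]
for every user and every instance with positive needs (Theorem~\ref{thm:general}). This is at most $\rho+1/(1+\rho)$. At $\rho=1$ it equals $3/2$, the bound that~\cite{FAT24} proves separately for a single resource.

\item Our main result is that Dynamic DRF is $\rho$-incentive compatible if $\rho\ge9/2$, or if $\rho\ge4$ and $\alpha=0$ (Theorem~\ref{thm:main}). We give a matching lower bound with two resources, equal weights, and proportions that never change (Theorem~\ref{thm:lower}). Some restriction on $\rho$ is necessary, because the ratio is strictly larger than $\rho$ for $\rho<2$. Below our thresholds we do not determine the exact ratio, but our bounds differ by at most $1/3$.

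\item In Section~\ref{sec:zero} we allow zero needs. The ratio of user $i$ is always at most $W/w_i$ (Theorem~\ref{thm:zero-upper}). For any $n\ge3$ users and any weights, three resources suffice for a lower bound of $W/w_i-\alpha$ (Theorem~\ref{thm:zero-lower}). For $\alpha=0$ the ratio is thus exactly $W/w_i$, which is $n$ for equal weights. Finally, the ratio can be as large as $n/12$ with two resources and fixed needs in $\{0,1\}$ (Theorem~\ref{thm:binary}). So no bound depending only on $m$ and on the nonzero needs is possible.
\end{itemize}

\subsection{Related Work}

DRF is due to Ghodsi et al.~\cite{GZH11}. Parkes, Procaccia, and Shah~\cite{PPS12} analyze it with weights and zero needs. Kash, Procaccia, and Shah~\cite{KPS14} study a different dynamic model, in which users with fixed needs arrive over time. Measuring manipulability by a multiplicative gain is also common for markets, where the quantity is called the incentive ratio~\cite{CDZ11}.

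For one resource and time-varying demands, Freeman et al.~\cite{FZCL18} show that max-min fairness on cumulative allocations is not incentive compatible. For equal weights, \cite{FAT24} proves a lower bound of $\sqrt2$ and an upper bound of $3/2$ on its ratio. Other work on a single resource includes the credit-based allocator Karma~\cite{VFA23}, the credit fairness axiom of Zahedi and Freeman~\cite{ZF26}, guarantees under random values~\cite{FBT25}, and a group strategyproof mechanism for the case where all demands are reported in advance~\cite{LPS21}. We know of no later improvement to the multi-resource bounds of~\cite{FAT24}.

We build on~\cite{FAT24} in several ways. We use its reduction to under-reporting as a black box. Our Lemma~\ref{lem:moves} develops its comparison between a user who gains and a user who loses in an epoch, and the potential in Theorem~\ref{thm:general} is a rank-weighted form of its total over-allocation. Our lower bounds reuse its devices of filler users and idle users, and the construction for $\rho<2$ adapts its $\sqrt2$ example. The pricing argument for our main result and the other three constructions are, to our knowledge, new.

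\section{Preliminaries}\label{sec:prelims}

There are $n\ge2$ users with weights $w_i>0$, and $W=\sum_iw_i$. In each epoch $t=1,\dots,T$, an amount $\cR$ of each of $m$ resources is available. User $i$ has a \emph{demand} $d_i^t\ge0$ and \emph{ratios} $a_{iq}^t\ge 0$, normalized so that $\max_qa_{iq}^t=1$. She \emph{uses} resource $q$ if $a_{iq}^t>0$. Her utility for a bundle is the largest $\xi\le d_i^t$ such that the bundle contains $\xi a_{iq}^t$ of every resource $q$. Utilities add up over epochs.

\paragraph{Dynamic DRF}
Fix $\alpha\in[0,1]$. Given the reported demands and ratios, the \emph{guarantee} of user $i$ is $g_i^t=\min\{d_i^t,\alpha\cR w_i/W\}$. The mechanism chooses \emph{allocations} $r_i^t$ subject to
\[
g_i^t\le r_i^t\le d_i^t\quad\text{for all }i,\qquad\qquad \sum_i a_{iq}^tr_i^t\le\cR\quad\text{for all }q,
\]
and gives user $i$ the amount $a_{iq}^tr_i^t$ of each resource $q$. Let $R_i^t=\sum_{\tau\le t}r_i^\tau$, and call $R_i^t/w_i$ the \emph{level} of user $i$. Among the feasible allocations, the mechanism maximizes the lowest level, then the second lowest, and so on.

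A user is \emph{unsatisfied} if $r_i^t<d_i^t$, and a resource is \emph{saturated} if its constraint is tight. We use the following form of the classical bottleneck characterization of max-min fairness~\cite{BG92}. A proof is in Appendix~\ref{app:prelims}.

\begin{lemma}\label{lem:bottleneck}
A feasible allocation in epoch $t$ is the one chosen by Dynamic DRF if and only if every unsatisfied user $i$ has a \emph{bottleneck}: a saturated resource $q$ that she uses, such that every user $k$ who uses $q$ and has $r_k^t>g_k^t$ satisfies $R_k^t/w_k\le R_i^t/w_i$.
\end{lemma}

\paragraph{Incentives}
We compare the \emph{truthful outcome} with a \emph{deviating outcome}, in which one user misreports. Quantities in the deviating outcome carry hats. The total true utilities of user $i$ in the two outcomes are $U_i$ and $\hat U_i$. The incentive compatibility ratio of a class of instances is the supremum of $\hat U_i/U_i$ over the class and over all deviations of user $i$. In proofs, the deviating user is user~$1$.

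\section{Multiple Resources with Positive Ratios}\label{sec:positive}

Throughout this section all true ratios are positive.

\medskip
\noindent\textbf{Notation.}
As in~\cite{FAT24}, let
\[
\rho_i=\max_{k\ne i,\;q,\;t}\frac{w_ia_{iq}^t}{w_ka_{kq}^t},\qquad\qquad \rho=\max_i\rho_i\ge1 .
\]
We rely on the following result.

\begin{theorem}[{\cite[Theorem 4.4]{FAT24}}]\label{thm:under}
Suppose that all true ratios are positive. For any $\alpha\in[0,1]$ and any deviation of user $1$, there is a deviation with at least the same total utility in which she reports her true ratios and $\hat d_1^t\le d_1^t$ in every epoch.
\end{theorem}

For upper bounds we may therefore assume that user $1$ only under-reports her demand. Then $U_1=R_1^T$ and $\hat U_1=\hat R_1^T$.

\paragraph{Tracking both outcomes at once}
Represent user $k$ after epoch $t$ by the point
\[
(x_k^t,y_k^t)=\bigl(R_k^t/w_k,\;\hat R_k^t/w_k\bigr).
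\]
We call the first coordinate her \emph{position} and the second her \emph{height}. All users start at the origin, and we want to bound the final height of user $1$ in terms of her final position. We will show that the points evolve by four kinds of \emph{moves}, each with a \emph{length} $s>0$.
\begin{itemize}
\item \emph{Step.} One user moves by $(s,s)$.
\item \emph{Slide.} One user moves by $(s,0)$.
\item \emph{Transfer.} A \emph{giver} $j$ moves by $(s,0)$ and a \emph{recipient} $i\ne j$ moves by $(0,h)$, where $0<h\le\rho_js$. After the move $x_j\le x_i$, and if $j\ne1$ then also $y_i\le y_j$.
\item \emph{Boost.} User $1$ moves by $(s,0)$ and a user $i\ne1$ moves by $(s,s+h)$, where $0<h\le\rho_1s$.
\end{itemize}
In a transfer, the giver is served in the truthful outcome and the recipient is served in the deviating one. User $1$ can give at any height because she can lower her demand. A boost arises when she gives up resources that she would have received only because of her guarantee.

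\begin{lemma}\label{lem:moves}
In every epoch, the change in the users' points is the result of a finite sequence of moves. If $\alpha=0$, no boosts are needed.
\end{lemma}

\begin{proof}
We omit the superscript $t$ on allocations, demands, guarantees, and ratios. Let $L$ be the lowest level of an unsatisfied user in the truthful outcome, or $\infty$ if there is none. Every user uses every resource, so Lemma~\ref{lem:bottleneck} gives
\begin{equation}\label{eq:level}
r_k<d_k\ \Longrightarrow\ x_k^t\ge L,\qquad\qquad r_k>g_k\ \Longrightarrow\ x_k^t\le L .
\end{equation}
The same holds for the heights, with a threshold $\hat L$ and the reported demands.

Call user $k$ a \emph{winner} if $\hat r_k>r_k$ and a \emph{loser} if $\hat r_k<r_k$. A winner $i$ has $\hat g_i\le g_i\le r_i<\hat r_i\le \hat d_i\le d_i$. A loser $j\ne1$ has $g_j\le\hat r_j<r_j\le d_j$. Hence
\begin{equation}\label{eq:order}
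x_i^t\ge L,\quad y_i^t\le\hat L\quad\text{for winners }i,\qquad\qquad x_j^t\le L,\quad y_j^t\ge\hat L\quad\text{for losers }j\ne1 .
\end{equation}

If there are no winners, steps and slides suffice. Otherwise some user is unsatisfied in the truthful outcome, so some resource $q$ is saturated there, and
\[
\sum_{\text{winners }i}a_{iq}(\hat r_i-r_i)\le\sum_{\text{losers }j}a_{jq}(r_j-\hat r_j).
\]
We can thus choose $f_{ji}\ge0$, for losers $j$ and winners $i$, with $\sum_jf_{ji}=a_{iq}(\hat r_i-r_i)$ and $\sum_if_{ji}\le a_{jq}(r_j-\hat r_j)$. Put $s_{ji}=f_{ji}/(w_ja_{jq})$ and $h_{ji}=f_{ji}/(w_ia_{iq})$, so that $h_{ji}\le\rho_js_{ji}$.

First let every user $k$ take a step of length $\min\{r_k,\hat r_k\}/w_k$. The winners now have their final positions for this epoch, and the losers have their final heights. Next, for every pair with $f_{ji}>0$, make a transfer from $j$ to $i$ with parameters $s_{ji}$ and $h_{ji}$. Finally, let the losers slide to their final positions. By~\eqref{eq:order} all the transfers are legal, except possibly when user $1$ is a loser with $x_1^t>L$.

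In that case~\eqref{eq:level} gives $r_1=g_1$, and $r_1>0$ forces $\alpha>0$. Every winner $i$ is unsatisfied in the truthful outcome, so
\[
r_i/w_i\ge\alpha\cR/W\ge r_1/w_1\ge s_{1i}.
\]
We may therefore replace the transfer from $1$ to $i$, together with a part of length $s_{1i}$ of the step of $i$, by a boost. These boosts are made before the remaining transfers, which are still legal by~\eqref{eq:order}.
\end{proof}

\subsection{An Upper Bound for All Values of $\rho$}\label{sec:general}

The difference $z_k=y_k-x_k$ measures how much user $k$ has gained from the deviation. A transfer can multiply gains by $\rho$, but unless the giver is user $1$, it passes them to a user with a smaller gain. This suggests discounting gains geometrically by their rank.

\begin{theorem}\label{thm:general}
If all true ratios are positive, then for any weights, any $\alpha\in[0,1]$, and any deviation of any user $i$,
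\[
\hat U_i\le\Bigl(1+\rho_i\cdot\frac{\rho}{1+\rho}\Bigr)U_i\le\Bigl(\rho+\frac1{1+\rho}\Bigr)U_i .
\]
\end{theorem}

\begin{proof}
Let $z_{(1)}\ge\dots\ge z_{(n)}$ be the sorted gains and let
\[
\Phi(z)=\sum_{k=1}^n\rho^{1-k}\max\{z_{(k)},0\}.
\]
Equivalently, $\Phi(z)$ is the maximum of $\sum_k\lambda_kz_k$ over the vectors $\lambda$ obtained by assigning $1,\rho^{-1},\dots,\rho^{1-n}$ to the users in some order and replacing some entries by $0$.

Steps and slides do not increase $\Phi$. Consider a transfer from $j\ne1$ to $i$ that changes $z$ to $z'$. Then $z_j'\ge z_i'$, so some maximizer $\lambda$ for $z'$ has $\lambda_i\le\lambda_j/\rho$. It follows that $\Phi(z')-\Phi(z)\le\lambda_ih-\lambda_js\le0$. A transfer from user $1$ or a boost increases $\Phi$ by at most $h\le\rho_1s$, and moves user $1$ to the right by $s$. Hence $\Phi\le\rho_1x_1^T$ at all times.

Suppose that the final gain $\zeta=y_1^T-x_1^T$ of user $1$ is positive. The last move that increases $z_1$ is a transfer to her from some $j\neq 1$, after which $z_j\ge z_1\ge\zeta$. At that time $(1+1/\rho)\zeta\le\Phi\le\rho_1x_1^T$. This proves the first inequality, and the second follows from $\rho_i\le\rho$.
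\end{proof}

\subsection{The Optimal Upper Bound}

The last proof used only the order of the gains. To remove the term $1/(1+\rho)$ we also use the order in which users pass each position.

\begin{theorem}\label{thm:main}
If all true ratios are positive, then for any weights, any $\alpha\in[0,1]$, and any deviation of any user $i$,
\[
\hat U_i\le\max\{\rho,\,9/2\}\cdot U_i .
\]
If $\alpha=0$, then $\hat U_i\le\max\{\rho,4\}\cdot U_i$.
\end{theorem}

We will put prices on upward movement, so that each height reached by user $1$ is worth one unit in total. Every upward movement is paid for by some user moving to the right, and we will show that the users passing any one position create value at most $\rho$. Transfers to user $1$ can be unusually valuable. However, their givers must pass the position after user $1$ does, and we will find an earlier user whose move is correspondingly cheap.

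Replacing $\rho$ by a larger number keeps all moves legal. So we assume from now on that $\rho\ge9/2$, or that $\alpha=0$ and $\rho\ge4$. The first lemma supplies the prices.

\begin{lemma}\label{lem:prices}
There are $\mu\ge0$ and a summable decreasing sequence $1=\tau_0>\tau_1>\cdots>0$ with the following properties. Let
\[
\pi_k=\tau_{k-1}-\tau_k,\qquad \sigma_k=\sum_{l>k}\tau_l,\qquad c_0=\max\{1,\mu\}.
\]
For $k\ge1$, let $c_k=\pi_k$ if $\alpha=0$, and $c_k=\max\{\pi_k,(1+\rho)\pi_k-\mu\}$ if $\alpha>0$. Then
\begin{align}
\tau_{k+1}\le\pi_{k+1}&\le\pi_k-\sigma_k&&\text{for all }k\ge1,\label{eq:P1}\\
c_k&\le\rho\,(\pi_{k+1}-\sigma_{k+1})&&\text{for all }k\ge0.\label{eq:P2}
\end{align}
\end{lemma}

\begin{proof}
If $\alpha=0$, take $\mu=0$ and $\tau_k=3^{-k}$. Then $\pi_k=2\tau_k$ and $\sigma_k=\tau_k/2$, which gives~\eqref{eq:P1}. Inequality~\eqref{eq:P2} reads $1\le\rho/2$ for $k=0$, and $6\tau_{k+1}\le\frac32\rho\tau_{k+1}$ for $k\ge1$. Both hold because $\rho\ge4$.

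If $\alpha>0$, take $\mu=7\rho/15$ and $\tau_k=\frac25\cdot4^{1-k}$ for $k\ge1$. Then $\pi_1=3/5$, $\pi_k=3\tau_k$ for $k\ge2$, and $\sigma_k=\tau_k/3$ for $k\ge1$. Thus $\pi_1-\sigma_1=7/15\ge3/10=\pi_2$, and $\pi_k-\sigma_k=\frac83\tau_k\ge\frac34\tau_k=\pi_{k+1}$ for $k\ge2$. This gives~\eqref{eq:P1}. Inequality~\eqref{eq:P2} is an equality for $k=0$. For $k=1$ it reads $\frac35+\frac{2\rho}{15}\le\frac{4\rho}{15}$. For $k\ge2$ we have $\rho\pi_k\le\mu$, so $c_k=\pi_k$, and it reads $12\tau_{k+1}\le\frac83\rho\tau_{k+1}$. Both hold because $\rho\ge9/2$.
\end{proof}

Note that $\pi_k$ and $\sigma_k$ are decreasing and that $\sum_{k\ge1}\pi_k=1$.

\paragraph{Pricing heights}
Take the sequence of moves from Lemma~\ref{lem:moves} for all epochs, and let user $1$ end at $(X,Y)$. Call the other users \emph{rivals}. Append steps so that every rival ends at a position of at least $X$. We perform the moves one after another, each at constant speed, so every user traces a monotone polygonal path.

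For a rival $j$, let $p_j(y)$ be her position when she first reaches height $y$, or $\infty$ if she never does. Let $N(y)$ be the number of rivals with $p_j(y)\le X$. Order these rivals by increasing $p_j(y)$, breaking ties by a fixed order of the users. The \emph{price at height $y$} is
\begin{itemize}
\item $\pi_k$ for the $k$-th rival in this order,
\item $0$ for all other rivals, and
\item $\tau_{N(y)}$ for user $1$.
\end{itemize}
The prices at each height add up to $1$.

Call $x\in(0,X)$ \emph{regular} if it is not the position of any user at the start or end of a move. All but finitely many $x$ are regular. Each user $j$ \emph{crosses} a regular $x$ at a unique instant, in the interior of a move. Define the \emph{value} $v_j(x)$ of this crossing as follows, where prices are evaluated at the heights at that instant.
\begin{itemize}
\item In a step it is the price of $j$, and in a slide it is $0$.
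\item In a transfer it is $h/s$ times the price of the recipient.
\item In a boost it is $\mu$ if $j=1$. For the other user it is $1+h/s$ times her price, minus $\mu$.
\end{itemize}

\begin{lemma}\label{lem:integral}
$Y\le\int_0^X\sum_jv_j(x)\,dx$.
\end{lemma}

\begin{proof}
Let $V$ be the sum, over all users, of the integral of the user's price from height $0$ to her final height. Every user with a positive price at a height $y\le Y$ reaches that height, so $V\ge Y$.

Each move raises at most one user. Charge its contribution to $V$ to the horizontal movement of the giver if it is a transfer, and to that of the rising user otherwise. Apart from the terms $\pm\mu$, the value $v_j(x)$ is the amount charged to $j$ per unit of horizontal movement at $x$. Nothing is charged at a position larger than $X$: the rising user is then also at a position larger than $X$, so she is a rival whose price is $0$.

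It remains to account for the terms $\pm\mu$. A boost of length $s$ adds $\mu s$ to the integral through user $1$, whose position never exceeds $X$. It subtracts at most $\mu s$ through the other user. So the integral is at least $V$.
\end{proof}

The next lemma is the core of the argument.

\begin{lemma}\label{lem:crossing}
For every regular $x$ we have $\sum_jv_j(x)\le\rho$.
\end{lemma}

\begin{proof}
Rank the rivals $1,\dots,n-1$ by decreasing height at which they cross $x$, breaking ties by the same fixed order as above. Let $b_1\ge\dots\ge b_{n-1}$ be these heights, and give user $1$ rank $0$. In this proof, $v_k$ is the value of the crossing of rank $k$. We use three facts.
\begin{enumerate}
\item[(i)] A rival with rank $k$ reaches every height $y\le b_k$ at a position of at most $x$.
\item[(ii)] If a rival $i$ is at $(x',y')$ in the interior of a move that raises her, then $p_i(y')=x'$.
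\item[(iii)] If rank $k$ crosses $x$ as a giver, and the recipient is at $(x',y')$ at that instant, then $x'>x$. In particular, the recipient crossed $x$ strictly earlier. If $k\ge1$, then also $y'<b_k$.
\end{enumerate}
The first two hold because paths are monotone. The third follows from the conditions at the end of a transfer, since the instant is interior to the move. We now bound $v_k$ according to the move in which rank $k$ crosses $x$.

\smallskip
\noindent\emph{Steps, slides, and boosts.}
We claim that $v_k\le c_k$. This is clear for slides and for $k=0$. Otherwise the user is a rival who is rising through $(x,b_k)$. Each rival with a smaller rank reaches height $b_k$ at a position of at most $x$. If that position equals $x$, she also crosses $x$ at height $b_k$, because $x$ is regular, and so she wins the tie. Hence at least $k-1$ rivals precede rank $k$ at height $b_k$. Its price is at most $\pi_k$, and the claim follows.

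\smallskip
\noindent\emph{Transfers to a rival.}
We claim that $v_k\le\rho\pi_{k+1}$. This is clear for $k=0$. For $k\ge1$, let the recipient be at $(x',y')$. She crossed $x$ at a height of at most $y'<b_k$, so her rank is larger than $k$. By (i)--(iii), ranks $1,\dots,k$ all reach height $y'$ at smaller positions than she does. Her price is therefore at most $\pi_{k+1}$.

\smallskip
\noindent\emph{Transfers to user $1$.}
Here $k\ge1$ and user $1$ is at a height $y'<b_k$. By (i), $N(y')\ge k$. Call rank $k$ \emph{critical} if $N(y')=k$. In that case $v_k\le\rho\tau_k=\rho\pi_{k+1}+\rho\tau_{k+1}$. Otherwise $v_k\le\rho\tau_{k+1}\le\rho\pi_{k+1}$ by~\eqref{eq:P1}.

\smallskip
Since $c_k\le\rho\pi_{k+1}$ by~\eqref{eq:P2}, every rank $k$ that is not critical has $v_k\le\rho\pi_{k+1}$. These bounds add up to at most $\rho$, so we are done if no rank is critical. Otherwise let $k$ be the smallest critical rank. The critical ranks exceed these bounds by at most $\rho\sum_{l\ge k}\tau_{l+1}=\rho\sigma_k$ in total. It is thus enough to find a rank $f<k$ with
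\begin{equation}\label{eq:slack}
v_f\le\rho\,(\pi_{f+1}-\sigma_k).
\end{equation}

Among ranks $0,\dots,k-1$, let $f$ be one that crosses $x$ earliest. If it crosses in a step, slide, or boost, then
\[
v_f\le c_f\le\rho(\pi_{f+1}-\sigma_{f+1})\le\rho(\pi_{f+1}-\sigma_k),
\]
as required. So suppose that it crosses as a giver, with the recipient at $(x'',y'')$.

By (iii), the recipient crossed $x$ strictly before rank $f$. Rank $k$ gives to user $1$, so it crosses $x$ after user $1$ and hence after rank $f$. The recipient is therefore a rival with rank larger than $k$. If $x''>X$, her price is $0$. Otherwise, let $y'<b_k$ be the height of user $1$ when rank $k$ crosses $x$. Since $k$ is critical, ranks $1,\dots,k$ are the only rivals who reach height $y'$ at a position of at most $X$. It follows that $y''<y'<b_k$, so ranks $1,\dots,k$ all precede the recipient at height $y''$. In both cases her price is at most $\pi_{k+1}$, and~\eqref{eq:P1} gives
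\[
v_f\le\rho\pi_{k+1}\le\rho(\pi_k-\sigma_k)\le\rho(\pi_{f+1}-\sigma_k).
\]
This proves~\eqref{eq:slack}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:integral} and~\ref{lem:crossing} give $Y\le\rho X$. Since $\hat U_1=w_1Y$ and $U_1=w_1X$, the theorem follows.
\end{proof}

\subsection{Lower Bound on the Incentive Compatibility Ratio}

We now match Theorem~\ref{thm:main}. Let $G=G(\rho)$ be the positive root of
\[
G^2+(\rho+1)G=\rho^2 .
\]
The left side at $G=\rho-1$ equals $2\rho^2-2\rho$, so $1+G>\rho$ exactly when $\rho<2$.

\begin{theorem}\label{thm:lower}
For every $\rho>1$ and $\alpha\in[0,1]$, the incentive compatibility ratio of instances with parameter $\rho$ is at least $\max\{\rho,1+G\}$. This holds even with two resources, equal weights, and ratios that do not change over time.
\end{theorem}

All users will have weight $1$ and one of two \emph{types}, with ratios $(1,1/\rho)$ or $(1/\rho,1)$. The next lemma, proved in Appendix~\ref{app:positive}, lets us describe instances by their moves.

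\begin{lemma}\label{lem:simulate}
Let $\rho>1$ and assign a type to each user. Consider a finite sequence of steps and transfers starting from the origin, in which $h=\rho s$ for transfers between different types and $h=s$ for transfers within a type. Suppose that user $1$ ends at $(X,Y)$ with $X>0$. Then for every $\alpha\in[0,1]$ and $\varepsilon>0$ there is an instance with additional users of these types, and a deviation of user $1$, such that $\hat U_1/U_1\ge Y/X-\varepsilon$.
\end{lemma}

The idea is to pass the resources declined by user $1$ along a long chain of users with alternating types. The whole chain then rises with slope $\rho$. At the end user $1$ moves slightly ahead of the chain and collects a small transfer from every second member.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We prove the bound $\rho$ here and defer the bound $1+G$ to Appendix~\ref{app:positive}. Let $K$ be even. Let $A_0$ be user $1$, and let $A_1,\dots,A_K$ be further users such that consecutive users have different types. Put $\eta=1/K^2$ and $s=\eta/\rho$.

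\smallskip
\noindent\emph{Preparation.}
Each of $A_1,\dots,A_K$ steps to $(1,1)$. User $1$ then makes one transfer to each $A_k$, raising her by $(K+1-k)\eta$. These transfers have total length at most $(K+1)/(2K)\le1$, so they are legal. User $1$ then steps to position $1$. Now all positions are equal, and $A_k$ is higher than $A_{k+1}$ by $\eta$ for $1\le k<K$.

\smallskip
\noindent\emph{Rounds.}
In a round, for $k=K,K-1,\dots,0$ in turn, $A_k$ takes a step of length $\rho^{k-K}s$. If $k<K$, she follows it by a transfer of length $(1-\rho^{k-K})s$ to $A_{k+1}$. Every user moves right by $s$, and each $A_k$ with $k\ge1$ rises by
\[
\rho^{k-K}s+\rho\,(1-\rho^{k-1-K})s=\rho s=\eta .
\]
After each transfer the giver and the recipient have the same position. The recipient has risen by $\eta$ in this round, so she is no higher than the giver when $k\ge1$. The round is therefore legal. It preserves the equal positions and the height gaps among $A_1,\dots,A_K$, so it can be repeated.

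\smallskip
\noindent\emph{Collection.}
After many rounds, all users are at some position $P$, and $A_1,\dots,A_K$ have heights of at least $\rho(P-1)$. User $1$ takes a step of length $2P/K$. Each of the $K/2$ users of the other type can now make a transfer to her of length up to $2P/K$, as long as her height stays at most $\rho(P-1)$. Together these transfers could raise her by $\rho P$, so she can reach a height of at least $\rho(P-1)$. Hence
\[
\frac YX\ge\frac{\rho(P-1)}{P(1+2/K)} .
\]
This tends to $\rho$ as $P,K\to\infty$, and Lemma~\ref{lem:simulate} completes the proof.
\end{proof}

\begin{corollary}
For positive ratios and parameter $\rho>1$, the incentive compatibility ratio of Dynamic DRF is exactly $\rho$ if $\rho\ge9/2$, or if $\rho\ge4$ and $\alpha=0$. For every $\rho>1$, it is within $1/3$ of the upper bound $\rho+1/(1+\rho)$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:general}, \ref{thm:main}, and~\ref{thm:lower}. For $\rho\ge2$ the gap is at most $1/(1+\rho)\le1/3$. For $\rho\le2$ we have $G\le\rho/2$, and the gap is at most $\rho^2/(1+\rho)-G=G^2/(1+\rho)\le1/3$.
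\end{proof}

\section{Generalization to Arbitrary Ratios}\label{sec:zero}

We now allow ratios to be zero. Different users can then have different bottlenecks, and over-reporting can be profitable~\cite[Theorem B.1]{FAT24}, so the approach of Section~\ref{sec:positive} does not apply.

\paragraph{Upper bound on the incentive compatibility ratio}
We compare a truthful user with what she would obtain if she had the system to herself. In a single epoch she gets at least a $w_i/W$ fraction of this amount, by the sharing incentive of DRF~\cite{GZH11,PPS12}. The next theorem shows that this fraction is preserved over time, even though she may receive nothing in particular epochs.

\begin{theorem}\label{thm:zero-upper}
For arbitrary ratios, any weights, and any $\alpha\in[0,1]$, a truthful user $i$ has
\[
U_i\ge\frac{w_i}W\sum_{t=1}^T\min\{d_i^t,\cR\}.
\]
Consequently $\hat U_i\le(W/w_i)\,U_i$ for every deviation.
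\end{theorem}

\begin{proof}
Let $i=1$, write $x_k^t=R_k^t/w_k$, and define
\[
\Psi^t=\sum_kw_k\min\{x_k^t,x_1^t\}.
\]
Every term is non-decreasing in $t$, and $\Psi^T\le(W/w_1)U_1$. We show that $\Psi^t-\Psi^{t-1}\ge\min\{d_1^t,\cR\}$.

If user $1$ is satisfied in epoch $t$, her own term grows by $d_1^t$. Otherwise $r_1^t\ge\alpha\cR w_1/W$ and she has a bottleneck $q$. Consider a user $k$ who uses $q$. If $x_k^t\le x_1^t$, then the term of $k$ grows by at least $r_k^t$. If $x_k^t>x_1^t$, then $r_k^t=g_k^t$ by the definition of a bottleneck, and the term of $k$ grows by at least
\[
w_kr_1^t/w_1\ge\alpha\cR w_k/W\ge r_k^t .
\]
Thus $\Psi$ grows by at least $\sum_ka_{kq}^tr_k^t=\cR$.

For the last claim, note that user $1$ has ratio $1$ for some resource in each epoch. No outcome can therefore give her more than $\min\{d_1^t,\cR\}$ utility in epoch $t$.
\end{proof}

\paragraph{Lower bounds on the incentive compatibility ratio}
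This bound cannot be improved. A single under-report can reverse the order of two other users, and their order can decide which resource is saturated in a long run of later epochs. One of the two resources blocks user $1$, and the other does not.

\begin{theorem}\label{thm:zero-lower}
Fix $n\ge3$, any weights, any $\alpha\in[0,1]$, and a user $i$. With three resources, the incentive compatibility ratio of user $i$ is at least $W/w_i-\alpha$. In particular, it is exactly $W/w_i$ when $\alpha=0$.
\end{theorem}

One might still hope to extend Section~\ref{sec:positive} by defining $\rho$ from the nonzero ratios only. This fails even when the resulting parameter is $1$.

\begin{theorem}\label{thm:binary}
Let $\alpha=0$. For every $n\ge3$ there is an instance with $n$ equally weighted users, two resources, and fixed ratios in $\{0,1\}$, in which under-reporting gives $\hat U_1\ge(n/12)\,U_1>0$.
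\end{theorem}

Both theorems are proved in Appendix~\ref{app:zero}.

\appendix

\section{Deferred Proof of Section~\ref{sec:prelims}}\label{app:prelims}

\begin{proof}[Proof of Lemma~\ref{lem:bottleneck}]
Suppose that an unsatisfied user $i$ has no bottleneck. Then each saturated resource that she uses is also used by someone with a strictly higher level and an allocation above her guarantee. Decrease the allocations of these users slightly, and increase that of $i$ by a much smaller amount. The result is feasible and lexicographically better.

Conversely, suppose that every unsatisfied user has a bottleneck under $r$, and let $r'\ne r$ be feasible. If $r_i'>r_i$, then some user $k$ of the bottleneck of $i$ has $r_k'<r_k$. Thus $r_k>g_k$, and the level of $k$ under $r$ is at most that of $i$. Among the users whose allocation changes, one with the lowest level under $r$ therefore receives less under $r'$. So $r'$ is lexicographically worse than $r$.
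\end{proof}

\section{Deferred Proofs of Section~\ref{sec:positive}}\label{app:positive}

\begin{proof}[Proof of Lemma~\ref{lem:simulate}]
First let $\alpha=0$. Choose $\cR$ so large that $\cR/\rho+\rho s\le\cR$ for the length $s$ of every move, and add $F$ \emph{fillers} of each type. Each move becomes one epoch. For a step, only the moving user has a demand, equal to $s$, and she receives it in both outcomes.

For a transfer from $j$ to $i$, let $q$ be the resource for which $j$ has ratio $1$. User $j$ demands $s$, user $i$ demands $h$, and each filler of the same type as $j$ demands $(\cR-s)/F$. All other demands are $0$. If $j=1$, she reports $0$ in the deviating outcome, and these are her only misreports.

We claim that the fillers receive their demands in both outcomes. In addition, $j$ receives $s$ and $i$ receives nothing in the truthful outcome, while $i$ receives $h$ and $j$ receives nothing in the deviating one. Both allocations saturate $q$, since $a_{iq}h=s$. They use at most $\cR/\rho+\rho s\le\cR$ of the other resource.

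In the truthful outcome the only unsatisfied user is $i$, and after the epoch $x_i\ge x_j>0$. In the deviating outcome nobody is unsatisfied if $j=1$. Otherwise only $j$ is unsatisfied, and $y_j\ge y_i>0$. The level of a filler is at most $\cR/F$ times the number of moves. For large $F$ it is below all of these finitely many positive levels. So $q$ is a bottleneck in each case, and Lemma~\ref{lem:bottleneck} proves the claim. Hence $U_1=X$ and $\hat U_1=Y$.

For $\alpha>0$, add users of the same types who never have any demand. As their number grows, all guarantees tend to $0$. We show by induction on the epoch that the allocations in both outcomes converge to those for $\alpha=0$. Any limit point of the allocations is feasible for $\alpha=0$. A user who is unsatisfied in the limit is unsatisfied along a subsequence, with a fixed bottleneck. A user with a positive limit allocation is eventually above her guarantee. The condition of Lemma~\ref{lem:bottleneck} thus passes to the limit, which identifies the limit as the allocation for $\alpha=0$. Therefore $\hat U_1/U_1\to Y/X$.
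\end{proof}

\begin{proof}[Proof of the bound $1+G$ in Theorem~\ref{thm:lower}]
Let $\theta=G/(\rho+G)$. Since $G<\rho$ we have $\theta<1/2$, and the equation for $G$ gives
\[
\rho(1-\theta)-\theta=G,\qquad\qquad \rho\theta=G(1-\theta).
\]
All users below have the type opposite to that of user $1$.

For $k=1,\dots,K$, a user $B_k$ steps to $(1-\theta^k,1-\theta^k)$, and user $1$ makes a transfer to her of length $\theta^{k-1}-\theta^k$. This leaves both at position $1-\theta^k$, with $B_k$ at height
\[
1-\theta^k+\rho\theta^{k-1}(1-\theta)=1+G\theta^{k-1}.
\]
User $1$ then steps to $(1,\theta^K)$. Next, sufficiently many new users each step to $(1-\theta^K,1-\theta^K)$ and make a transfer to user $1$ of length at most $\theta^K$, until her height is $1-\theta^K$.

Finally, for $k=K,\dots,1$, user $B_k$ makes a transfer to user $1$ of length $\theta^k$. This raises her by $\rho\theta^k=G(\theta^{k-1}-\theta^k)$, to the height
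\[
1-\theta^K+G(\theta^{k-1}-\theta^K)\le1+G\theta^{k-1}.
\]
Both users are then at position $1$, so the transfer is legal. User $1$ ends with $X=1$ and $Y=(1+G)(1-\theta^K)$. Let $K\to\infty$ and apply Lemma~\ref{lem:simulate}.
\end{proof}

\section{Deferred Proofs of Section~\ref{sec:zero}}\label{app:zero}

In both constructions, unspecified demands are $0$. To \emph{advance} a user means to run epochs in which only she has a demand, each time of at most $\cR$. This increases her level by any desired amount, the same in both outcomes.

\begin{proof}[Proof of Theorem~\ref{thm:zero-lower}]
Let $i=1$ and $S=W-w_1$. Fix a large integer $M$, and then choose $\eta>0$ sufficiently small in terms of $M$ and the weights. Set $\cR=S-\eta$ and $\beta=\alpha\cR/W$. Note that $\beta\le S/W<1$.

\smallskip
\noindent\textbf{Preparation.}
Advance user $2$ to level $H=S/w_1$. In the next epoch, users $1$ and $2$ both have ratios $(1,0,0)$ and demand $\cR$. In the truthful outcome user $2$ receives her guarantee $\beta w_2$, and user $1$ receives the rest. This follows from Lemma~\ref{lem:bottleneck}, because the level of user $1$ stays below $H$. In the deviating outcome user $1$ reports $0$, and user $2$ receives $\cR$. This is the only misreport.

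The level of user $2$ is now higher in the deviating outcome by $\cR/w_2-\beta\ge\cR(1/w_2-1/W)$, which is bounded away from $0$ as $\eta\to0$. Advance user $3$ to the midpoint of these two levels. Among users $2,\dots,n$, user $3$ is now the highest in the truthful outcome and user $2$ is the highest in the deviating outcome, each by a margin bounded away from $0$. Finally, advance user $1$ until her truthful level is $(1-\beta)M+C$, where $C=H+S/w_2+1$. All other levels are at most $C-1$.

\smallskip
\noindent\textbf{Main epochs.}
There are $M$ further epochs, with the following ratios and demands.
\begin{center}
\begin{tabular}{c||ccc|c}
User & Resource $1$ & Resource $2$ & Resource $3$ & Demand\\\hline
$1$ & $\eta^2/\cR$ & $0$ & $1$ & $\cR$\\
$2$ & $1$ & $1-\eta/w_2$ & $0$ & $(1+\eta)w_2$\\
$3$ & $1-\eta/w_3$ & $1$ & $0$ & $(1+\eta)w_3$\\
$k\ge4$ & $1$ & $1$ & $0$ & $w_k$
\end{tabular}
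\end{center}
Suppose that each user $k\ge4$ receives $w_k$, and write $r_k=(1+e_k)w_k$ for $k=2,3$. The usages of resources $1$ and $2$ are then $\cR+E_1$ and $\cR+E_2$, where
\[
E_1=w_2e_2+(w_3-\eta)e_3+\eta^2r_1/\cR,\qquad\qquad E_2=(w_2-\eta)e_2+w_3e_3 .
\]
In particular, $E_1-E_2=\eta(e_2-e_3)+\eta^2r_1/\cR$. We claim that the allocations in every main epoch are as follows.
\begin{itemize}
\item In the truthful outcome, $r_1=\beta w_1$, $e_2=\eta$, and $e_3<0$ is determined by $E_1=0$. Then $E_2<0$.
\item In the deviating outcome, $r_1=\cR$, $e_3=\eta$, and $e_2<0$ is determined by $E_2=0$. Then $E_1=\eta e_2<0$.
\end{itemize}
In both cases $e_2,e_3=O(\eta)$. So for small $\eta$ the allocations respect the guarantees and are feasible.

Under these allocations, the level of every user $k\ge2$ grows by $1+O(\eta)$ per epoch. Since $\eta M$ is small, user $3$ remains the highest of them in the truthful outcome, and user $2$ remains the highest in the deviating one. After $t\le M$ main epochs, the truthful level of user $1$ is $C+(1-\beta)M+\beta t\ge C+t$, which exceeds all other truthful levels.

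In the truthful outcome the unsatisfied users are $1$ and $3$. Resource $1$ is a bottleneck for user $1$, who has the highest level. It is also a bottleneck for user $3$, because user $1$ receives only her guarantee. In the deviating outcome only user $2$ is unsatisfied. Resource $2$, which user $1$ does not use, is a bottleneck for her. The claim now follows from Lemma~\ref{lem:bottleneck} by induction on the epoch.

\smallskip
\noindent\textbf{Utilities.}
We have $U_1=w_1(M+C)$. The misreport costs user $1$ at most $\cR$, so
\[
\hat U_1\ge w_1\bigl((1-\beta)M+C\bigr)-\cR+M\cR .
\]
As $M\to\infty$ and $\eta\to0$, the resulting lower bound on $\hat U_1/U_1$ tends to $W/w_1-\alpha S/W\ge W/w_1-\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let all weights and $\cR$ be $1$, and let $N=n-1$. User $1$ has ratios $(1,0)$. The other users are $A_1,\dots,A_N$, where $A_k$ has ratios $(1,1)$ for odd $k$ and $(0,1)$ for even $k$. Let $z_k$ be the level of $A_k$ in the deviating outcome minus her level in the truthful outcome. Put $M=N(N-1)/2$ and $D=M+N$.

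\smallskip
\noindent\textbf{Preparation.}
Advance every $A_k$ to level $D$. For the next $D$ epochs, user $1$ and $A_1$ each demand $1$, and user $1$ reports $0$ in the deviating outcome. User $1$ receives all these units in the truthful outcome, and $A_1$ receives them in the deviating one. Then advance user $1$ by $M$. Her truthful level is now $D+M=N^2$, and her deviating level is $M$. Also $z_1=D$ and $z_k=0$ for $k\ge2$.

\smallskip
\noindent\textbf{Rounds.}
For $2\le j\le N$, a \emph{round of depth $j$} first advances each of $A_j,\dots,A_N$ by $1$. Then, for $k=j-1,\dots,1$, it has an epoch in which $A_k$ and $A_{k+1}$ each demand $1$. If $k$ is odd, user $1$ also demands $1$ in that epoch. Suppose that at the start of the round all the $A_k$ have the same truthful level $\ell\le N^2-1$, and that
\begin{equation}\label{eq:stairs}
z_1>z_2>\dots>z_{j-1}\ge z_j+2 .
\end{equation}
These differences are integers. In what follows they refer to the start of the round.

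We claim that in the epoch for $k$, the truthful outcome gives one unit to $A_k$ and nothing to the others. Indeed, $A_k$ then has level $\ell+1$, which equals that of $A_{k+1}$ and is at most that of user $1$. So resource $2$ is a bottleneck for $A_{k+1}$, and for odd $k$ resource $1$ is a bottleneck for user $1$.

We also claim that the deviating outcome gives nothing to $A_k$, one unit to $A_{k+1}$, and, for odd $k$, one unit to user $1$. This is feasible, since for odd $k$ the last two users share no resource. The level of $A_k$ is $\ell+z_k$. That of $A_{k+1}$ becomes $\ell+z_{k+1}+1$ if $k+1<j$, and $\ell+z_j+2$ if $k+1=j$. By~\eqref{eq:stairs}, resource $2$ is a bottleneck for $A_k$. Both claims follow from Lemma~\ref{lem:bottleneck}.

The round thus increases the truthful level of every $A_k$ by $1$. It decreases $z_1$ by $1$, increases $z_j$ by $1$, and leaves the other $z_k$ unchanged. User $1$ receives nothing in the truthful outcome and $\lfloor j/2\rfloor\ge(j-1)/2$ in the deviating one.

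\smallskip
\noindent\textbf{Schedule.}
For $i=2,\dots,N$, run rounds of depths $j=2,\dots,i$ in this order. There are $M$ rounds in total, so $\ell\le D+M-1=N^2-1$ at the start of each. Just before round $(i,j)$ we have $z_k=i-k+1$ for $2\le k<j$, $z_j=i-j$, and $z_1\ge D-M+1=N+1$. Hence~\eqref{eq:stairs} always holds. We conclude that $U_1=N^2$ and
\[
\hat U_1\ge M+\sum_{i=2}^N\frac{i(i-1)}4=\frac{N^3+6N^2-7N}{12}\ge\frac{N^2(N+1)}{12}=\frac n{12}\,U_1 ,
\]
where the last inequality uses $N\ge2$.
\end{proof}

\end{document}
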